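\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\li}{\operatorname{Li}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\gdo}{\mathcal{O}}
\newcommand{\Prn}{\mathcal{P}_{r,n}}
\renewcommand{\refname}{Bibliography}

\begin{document}

\title[The Pad\'e problem of Fischler and Rivoal]
{A short solution of the Pad\'e problem of Fischler and Rivoal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischler and Rivoal solved in 2013 a Pad\'e approximation problem for multiple
polylogarithms whose remainder, at the point $1$, is Vasilyev's integral of odd
weight. They reduced it to a problem solved by Sorokin in his work on $\pi^2$.
We give a short self-contained proof of their theorem. It rests on the
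observation that certain residues, at $0$ and at $\infty$, of the differential
system satisfied by the polylogarithms have square zero.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a direct and elementary proof of the main theorem of Fischler and
Rivoal in~\cite{FR}. We first recall where that theorem comes from. Put $Q_0=1$
and $Q_d=1-x_dQ_{d-1}$ for $d\ge1$. For odd $d\ge3$, Vasilyev's conjecture
asserts that
\begin{equation}\label{eq:vas}
J_{d,n}:=\int_{[0,1]^d}\frac{\prod_{j=1}^d x_j^n(1-x_j)^n}{Q_d^{\,n+1}}\,\dd{\bf x}
\in\Q+\Q\zeta(3)+\Q\zeta(5)+\cdots+\Q\zeta(d)
\end{equation}
for all $n\ge0$. The case $d=3$ goes back to Beukers~\cite{Be}, and
Zudilin~\cite{Zu} settled the conjecture by means of very-well-poised
hypergeometric series. Fischler and Rivoal obtained \eqref{eq:vas} from a Pad\'e
approximation problem, which extends the one used by Sorokin~\cite{So2} for
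$\zeta(3)$; their introduction lists the other earlier proofs.

\medskip

We keep their notation. The word $\{\sigma\}_j$ consists of $j$ copies of the word
$\sigma$. For positive integers $b_i$ and letters $a_i\in\{\ell,s\}$, let
$$
\li_{b_1\cdots b_p}^{a_1\cdots a_{p-1}}(x)
=\sum\frac{x^{k_1}}{k_1^{b_1}\cdots k_p^{b_p}},\qquad |x|<1,
$$
where the sum is over the positive integers such that $k_i>k_{i+1}$ if $a_i=s$,
and $k_i\ge k_{i+1}$ if $a_i=\ell$. These functions extend analytically to
$\C\setminus[1,\infty)$. We abbreviate those we need as follows: $f_0=1$ and, for
$j\ge0$,
\begin{gather*}
f_{2j+1}(z)=\li_{\{1\}_{2j+1}}^{\{s\ell\}_j}\Big(\frac1z\Big),\qquad
f_{2j+2}(z)=\li_{\{1\}_{2j+2}}^{\{\ell s\}_j\ell}\Big(\frac1z\Big),\qquad
g_j(z)=\li_{2\{1\}_{2j+1}}^{\{\ell s\}_j\ell}\Big(\frac1z\Big),\\
\alpha_j(z)=\li_{1\{2\}_j}^{\{\ell\}_j}(1-z),\qquad
\beta_j(z)=\li_{\{2\}_{j+1}}^{\{\ell\}_j}(1-z).
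\end{gather*}
Fix integers $n,r\ge0$, and write $N=n+1$ throughout. The problem $\Prn$ asks for
polynomials $A_\rho,B_\rho,C_\rho$ $(0\le\rho\le r)$ and $D$ in $\C[z]$, of degree
at most $n$, such that
\begin{align}
S&:=\sum_{\rho=0}^r\big(A_\rho g_\rho+B_\rho f_{2\rho+2}+C_\rho f_{2\rho+1}\big)+D
 =\gdo\big(z^{-(r+1)N}\big)&&(z\to\infty),\label{eq:S}\\
U_j&:=\sum_{\rho=j}^rA_\rho\,\alpha_{\rho-j}+B_j=\gdo\big((1-z)^N\big)
 &&(z\to1),\label{eq:U}\\
V_j&:=\sum_{\rho=j}^rA_\rho\,\beta_{\rho-j}+C_j=\gdo\big((1-z)^N\big)
 &&(z\to1),\label{eq:V}
\end{align}
for $j=0,\ldots,r$. (The statement in the arXiv version of \cite{FR} has $r-\rho$
in place of $\rho-j$. This is a misprint: see \S~\ref{sec:index}.)

Condition \eqref{eq:S} consists of $(r+2)N-1$ homogeneous linear equations, and
\eqref{eq:U}--\eqref{eq:V} add $2(r+1)N$ more. There are $(3r+4)N$ unknowns, so a
non-zero solution exists.

\begin{theo}[Fischler--Rivoal]\label{theo}
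The solutions of $\Prn$ form a vector space of dimension one. It is spanned by a
solution for which $S(z)$ is equal to
\begin{multline}\label{eq:I}
I(z):=(-1)^Nz^{(r+1)N}\\
\times\int_{[0,1]^{2r+3}}
\frac{u_0^{(r+1)N-1}(1-u_0)^n\prod_{j=1}^{r+1}
\big((u_jv_j)^{(r-j+2)N-1}(1-u_j)^n(1-v_j)^n\big)}
{\prod_{j=1}^{r+1}\big((z-w_{j-1}u_j)^N(z-w_j)^N\big)}\,\dd{\bf u}\,\dd{\bf v},
\end{multline}
where $w_0=u_0$ and $w_j=u_0u_1v_1\cdots u_jv_j$. The integral converges for every
$z\in\C\setminus[0,1)$, and $I(1)=\lim_{z\to1^+}I(z)$.
\end{theo}

The only earlier proof we know is the one in \cite{FR}. It writes the
polylogarithms as Stieltjes transforms, computes their weight functions, and
deduces that $z^NS^{(N)}$ solves a second Pad\'e problem. Functional equations
under $z\mapsto1-z$ identify that problem with Sorokin's problem for $\pi^2$.
Uniqueness and the form of the solution are then taken from~\cite{So1}.

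The proof below needs no weight function, no functional equation and no result of
\cite{So1} or \cite{FR}. Let $\partial=\dd/\dd z$ and
\begin{equation}\label{eq:ops}
\Delta_0=z^N\partial^N,\qquad\Delta_1=(z-1)^N\partial^N,\qquad T=z^N\Delta_1^2 .
\end{equation}
We show that $\Delta_0$ removes the $g_\rho$ from $S$ and that each application of
$T$ removes the last two of the $f_k$, while the coefficients remain polynomials
of degree at most $n$. It follows that $T^{r+1}\Delta_0S$ is constant, and
integrating this equation gives \eqref{eq:I}.

The operators themselves are not new. The use of $\Delta_0$ is the first reduction
in \cite{FR}. Up to a constant and the change $z\mapsto1-z$, the operator $T$ is
the one in Sorokin's recursion, as quoted in \cite[\S~5.4]{FR}. Our treatment of
the point $1$ also adapts ideas of \cite{FR}: we apply to the polylogarithms
themselves a telescoping sum and a comparison of coefficients that are applied
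there to the weights (see Lemmas~7 and~9 and \S~5.1 of that paper). The main
simplification is Lemma~\ref{lem:key}, a local computation of the kind familiar
from the theory of regular singular points, which replaces both the auxiliary
Pad\'e problems and Sorokin's theorem. Local exponents were used in a different
way by Huttner for Beukers' Pad\'e problem (see \cite[\S~1.6]{Fi2}), and
Kawashima~\cite{Ka} has recently treated type~II approximants of multiple
polylogarithms algebraically, by means of Rodrigues operators.

\medskip

In \S~\ref{sec:vas} we recall how Theorem~\ref{theo} implies \eqref{eq:vas}; this
is not used afterwards. Section~\ref{sec:tools} contains three lemmas, from which
Theorem~\ref{theo} is deduced in \S~\ref{sec:proof}. The misprint mentioned above
is discussed in \S~\ref{sec:index}.

\section{The link with Vasilyev's conjecture}\label{sec:vas}

This deduction is that of \cite[\S~2]{FR}. The equations of $\Prn$ have rational
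coefficients, and the leading coefficient of $I$ at infinity is a non-zero
rational number. Hence the solution with $S=I$ consists of polynomials in $\Q[z]$.
By \eqref{eq:U} and \eqref{eq:V} we have $B_j(1)=C_j(1)=0$, and the $f_k$ grow only
logarithmically at $1$. Therefore
$$
I(1)=D(1)+\sum_{\rho=0}^rA_\rho(1)g_\rho(1).
$$
Now \eqref{eq:vas} results from the identities $(-1)^NI(1)=J_{2r+3,n}$
\cite[Corollaire~8]{Fi1} and $g_\rho(1)=2\zeta(2\rho+3)$
\cite[Proposition~1]{FR}, the second of which relies on a formula of Zlobin.

\section{Local properties of the polylogarithms}\label{sec:tools}

\subsection{Derivatives}

We have $\li_1(x)=-\log(1-x)$, and termwise differentiation gives
$$
\frac{\dd}{\dd x}\li_{1{\bf b}}^{s{\bf a}}(x)=\frac{\li_{\bf b}^{\bf a}(x)}{1-x},\qquad
\frac{\dd}{\dd x}\li_{1{\bf b}}^{\ell{\bf a}}(x)=\frac{\li_{\bf b}^{\bf a}(x)}{x(1-x)},\qquad
\frac{\dd}{\dd x}\li_{2{\bf b}}^{\bf a}(x)=\frac{\li_{1{\bf b}}^{\bf a}(x)}{x}.
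$$
Taking $x=1/z$ and $x=1-z$, we obtain for $j\ge0$
\begin{gather}
f_{2j+1}'=\frac{f_{2j}}{z(1-z)},\qquad f_{2j+2}'=\frac{f_{2j+1}}{1-z},\qquad
g_j'=-\frac{f_{2j+2}}{z},\label{eq:df}\\
\alpha_0=-\log z,\qquad\alpha_{j+1}'=-\frac{\beta_j}{z(1-z)},\qquad
\beta_j'=-\frac{\alpha_j}{1-z}.\label{eq:da}
\end{gather}

\subsection{The point $1$ and linear independence}

Identities near the point $1$ are understood for real $z>1$ close to $1$.

\begin{lem}\label{lem:one}
Let $A_\rho,B_\rho,C_\rho,D$ be arbitrary polynomials, and let $S,U_j,V_j$ be the
sums defined in \eqref{eq:S}--\eqref{eq:V}, with no vanishing condition imposed.
There is a function $W$, holomorphic at $1$, such that
\begin{equation}\label{eq:one}
S=\sum_{j=0}^r\big(U_jf_{2j+2}+V_jf_{2j+1}\big)+W.
\end{equation}
\end{lem}

\begin{proof}
For $0\le j\le\rho$, Eqs.~\eqref{eq:df} and \eqref{eq:da} give
$$
\big(\alpha_{\rho-j}f_{2j+2}+\beta_{\rho-j}f_{2j+1}\big)'
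=\alpha_{\rho-j}'f_{2j+2}-\alpha_{\rho-j+1}'f_{2j}.
$$
The sum over $j$ telescopes to
$\alpha_0'f_{2\rho+2}-\alpha_{\rho+1}'=(g_\rho-\alpha_{\rho+1})'$. Hence
$$
g_\rho=\sum_{j=0}^\rho\big(\alpha_{\rho-j}f_{2j+2}+\beta_{\rho-j}f_{2j+1}\big)
+\alpha_{\rho+1}+\text{constant}.
$$
Substituting this into the definition of $S$ proves the lemma.
\end{proof}

\begin{lem}\label{lem:indep}
$(i)$ The $f_k$ are linearly independent over the field of germs of meromorphic
functions at $1$.

$(ii)$ The functions $f_0,\ldots,f_{2r+2},g_0,\ldots,g_r$ are linearly independent
over $\C(z)$.
\end{lem}

\begin{proof}
$(i)$ By \eqref{eq:df}, l'H\^opital's rule and induction,
$f_k(z)\sim|\log(z-1)|^k/k!$ as $z\to1^+$. A non-zero term $h_kf_k$ of a linear
combination is thus equivalent to $c_k(z-1)^{m_k}|\log(z-1)|^k$, with $c_k\ne0$ and
$m_k\in\mathbb Z$. As the $k$ are distinct, one such term dominates all the others.

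$(ii)$ After clearing denominators, a relation reads $S=0$ in the notation of
Lemma~\ref{lem:one}. By \eqref{eq:one} and $(i)$, all the $U_j$ and $V_j$ are zero.
If $A_\rho=0$ for every $\rho>j$, then $0=U_j=B_j-A_j\log z$. Since $\log z$ is not
rational, $A_j=B_j=0$, and then $C_j=V_j=0$. By descending induction this holds
for all $j$, and finally $D=0$.
\end{proof}

\subsection{The points $0$ and $\infty$}

Let $\M$ be the $\C(z)$-vector space with basis
$f_0,\ldots,f_{2r+2}$, $g_0,\ldots,g_r$. It is stable under $\partial$ by
\eqref{eq:df}. The \emph{coefficients} of $F\in\M$ are its coordinates in this
basis, and $\deg F$ is the largest of their degrees, where
$\deg(p/q)=\deg p-\deg q$ and $\deg0=-\infty$. For $a\in\{0,1\}$, let $\M_a$ be the
set of those $F\in\M$ whose coefficients have no pole at $a$, and put
$\theta_a=(z-a)\partial$. We shall use the usual operator identities
\begin{equation}\label{eq:theta}
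\Delta_a=\theta_a(\theta_a-1)\cdots(\theta_a-n),\qquad
(\theta_a-k)\,(z-a)^k=(z-a)^k\,\theta_a .
\end{equation}

\begin{lem}\label{lem:key}
$(i)$ For $a\in\{0,1\}$, the operators $\theta_a$ and $\Delta_a$ map $\M_a$ into
itself, and they do not increase the degree of any element of $\M$.

$(ii)$ If $F\in\M_0$ and $h\in\C[z]$, then $\partial^N(h\,\Delta_0F)\in\M_0$.

$(iii)$ If $F\in\M$ involves only the $f_k$ and $\deg F\le n$, then
$\deg\Delta_1^2F\le-1$.
\end{lem}

\begin{proof}
$(i)$ The rational factors in \eqref{eq:df} have simple poles and degree at most
$-1$. This proves the assertions for $\theta_a$, hence for $\Delta_a$.

$(ii)$ By \eqref{eq:df}, $\theta_0$ acts on the $\C$-vector space $\M_0/z\M_0$ by
$$
g_j\mapsto-f_{2j+2},\qquad f_{2j+1}\mapsto f_{2j},\qquad f_{2j}\mapsto0 .
$$
This map has square zero, that is, $\theta_0^2\M_0\subset z\M_0$. By
\eqref{eq:theta} it follows that
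\begin{equation}\label{eq:gain}
(\theta_0-k)^2\big(z^k\M_0\big)\subset z^{k+1}\M_0\qquad(k\ge0).
\end{equation}
We may assume that $h=z^i$. Since $\partial^N=z^{-N}\Delta_0$, Eq.~\eqref{eq:theta}
gives
$$
\partial^N(z^i\Delta_0F)=z^{i-N}P(\theta_0)F,\qquad
P(X)=\prod_{k=0}^n(X+i-k)(X-k).
$$
If $i\ge N$ we conclude by $(i)$. Otherwise $P(X)$ is divisible by
$\prod_{k=0}^{n-i}(X-k)^2$. Applying $(i)$ to the cofactor, and then
\eqref{eq:gain} for $k=0,\ldots,n-i$, we get $P(\theta_0)F\in z^{N-i}\M_0$.

$(iii)$ Consider the combinations of the $f_k$ of degree $\le0$, modulo those of
degree $\le-1$. On this quotient $\theta_1$ acts by
$$
f_{2j+2}\mapsto-f_{2j+1},\qquad f_{2j+1}\mapsto0,\qquad f_0\mapsto0,
$$
again with square zero. By \eqref{eq:theta}, $(\theta_1-i)^2$ therefore sends
combinations of the $f_k$ of degree $\le i$ to combinations of degree $\le i-1$.
Apply this for $i=n,n-1,\ldots,0$.
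\end{proof}

\section{Solution of the problem $\Prn$}\label{sec:proof}

For $0\le m\le2r+2$, put
$$
E_m=\Big\{\sum_{k=0}^mp_kf_k:\ p_k\in\C[z],\ \deg p_k\le n\Big\},\qquad
E_m^*=\{F\in E_m:\ \partial^NF\in\M_0\}.
$$
Differentiation creates poles in the coefficients only at $0$ and $1$. Thus each
function considered below has polynomial coefficients as soon as it lies in
$\M_0\cap\M_1$.

\subsection{Removing the $g_\rho$}

\begin{prop}\label{prop:first}
For any solution of $\Prn$, we have $\Delta_0S\in E_{2r+2}^*$.
\end{prop}

\begin{proof}
No $g_\rho$ occurs on the right-hand sides of \eqref{eq:df}, so the coefficient of
$g_\rho$ in $\partial^NS$ is $A_\rho^{(N)}=0$. Hence $\partial^NS=\sum_kq_kf_k$
with $q_k\in\C(z)$.

Now differentiate \eqref{eq:one} $N$ times. The factors $U_j$ and $V_j$ vanish to
order at least $N$ at $1$, and by \eqref{eq:df} each differentiation costs at most
one order of vanishing; the derivatives of $W$ are holomorphic at $1$. We obtain
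$\partial^NS=\sum_kh_kf_k$ with every $h_k$ holomorphic at $1$.
Lemma~\ref{lem:indep}$(i)$ gives $q_k=h_k$, so that $\Delta_0S\in\M_1$.

By Lemma~\ref{lem:key}$(i)$, $\Delta_0S$ also lies in $\M_0$ and has degree at most
$n$. Hence it belongs to $E_{2r+2}$, and to $E_{2r+2}^*$ by
Lemma~\ref{lem:key}$(ii)$ with $h=1$.
\end{proof}

\subsection{Removing the $f_k$}

\begin{prop}\label{prop:second}
For $2\le m\le2r+2$, the operator $T$ maps $E_m^*$ into $E_{m-2}^*$.
\end{prop}

\begin{proof}
Let $F=\sum_{k\le m}p_kf_k\in E_m^*$ and $G=\Delta_1F=(z-1)^N\partial^NF$. Then
$G\in\M_0$ by hypothesis, while $G\in\M_1$ and $\deg G\le n$ by
Lemma~\ref{lem:key}$(i)$. The coefficient of $f_m$ in $G$ is
$(z-1)^Np_m^{(N)}=0$. Thus $G\in E_{m-1}$.

For the same reason, $f_{m-1}$ does not occur in
$$
TF=z^N\Delta_1G=(z-1)^N\Delta_0G .
$$
By Lemma~\ref{lem:key}$(i)$, the first expression lies in $\M_1$ and the second in
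$\M_0$. By Lemma~\ref{lem:key}$(iii)$, $\deg TF=N+\deg\Delta_1^2F\le n$. Hence
$TF\in E_{m-2}$. Lastly $\partial^NTF\in\M_0$, by Lemma~\ref{lem:key}$(ii)$ applied
to $G$ with $h=(z-1)^N$.
\end{proof}

\subsection{The multiple integral}

Take any solution of $\Prn$, and put $S_j=T^j\Delta_0S$ for $0\le j\le r+1$. The
operators $\Delta_0$ and $\Delta_1$ do not lower the order of vanishing of a
function at infinity, so \eqref{eq:S} gives $S_j(z)=\gdo(z^{-(r+1-j)N})$. Thus
$S,S_0,\ldots,S_r$ vanish at infinity, and $S_{r+1}$ is bounded there. But
$S_{r+1}\in E_0$ is a polynomial by Propositions~\ref{prop:first}
and~\ref{prop:second}. Therefore
$$
S_{r+1}=c\quad\text{for some }c\in\C .
$$

It remains to integrate. If $F$ is holomorphic for $|z|>1$ and vanishes at
infinity, then
\begin{equation}\label{eq:inv}
F(z)=\frac{(-1)^N}{n!}\int_0^1(1-u)^n\,(\Delta_0F)\Big(\frac zu\Big)\frac{\dd u}u,
\qquad|z|>1 .
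\end{equation}
Indeed, for $F=z^{-k}$ with $k\ge1$ this is Euler's formula
$\int_0^1u^{k-1}(1-u)^n\dd u=\frac{n!}{k(k+1)\cdots(k+n)}$, and the general case
follows by termwise integration. For $1\le j\le r+1$, we apply \eqref{eq:inv} to
$S_{j-1}$ and then to $G=\Delta_1S_{j-1}$. Since
$\Delta_0S_{j-1}=z^N(z-1)^{-N}G$ and $\Delta_0G=(z-1)^{-N}S_j$, we find
\begin{equation}\label{eq:step}
S_{j-1}(z)=\frac1{n!^2}\int_0^1\!\!\int_0^1
\frac{z^N(uv)^N(1-u)^n(1-v)^n}{(z-u)^N(z-uv)^N}\,
S_j\Big(\frac z{uv}\Big)\frac{\dd u\,\dd v}{uv}.
\end{equation}
Start from \eqref{eq:inv} with $F=S$ and $u=u_0$. Then, for $j=1,\ldots,r+1$, use
\eqref{eq:step} at the point $z/w_{j-1}$ with $(u,v)=(u_j,v_j)$. The result is
$$
S(z)=\frac{(-1)^Nc}{n!^{2r+3}}\int_{[0,1]^{2r+3}}\frac{(1-u_0)^n}{u_0}
\prod_{j=1}^{r+1}\frac{z^Nw_j^N(1-u_j)^n(1-v_j)^n}
{u_jv_j\,(z-w_{j-1}u_j)^N(z-w_j)^N}\,\dd{\bf u}\,\dd{\bf v}.
$$
As $w_1\cdots w_{r+1}=u_0^{r+1}\prod_{j=1}^{r+1}(u_jv_j)^{r-j+2}$, this says that
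\begin{equation}\label{eq:final}
S(z)=\frac{c}{n!^{2r+3}}\,I(z)
\end{equation}
for $|z|>1$. For $z\notin[0,1]$ the integrand of \eqref{eq:I} is continuous on the
closed cube and holomorphic in $z$. So $I$ converges and is holomorphic on
$\C\setminus[0,1]$, and \eqref{eq:final} holds on that domain.

If $c=0$ then $S=0$, and all the polynomials vanish by Lemma~\ref{lem:indep}$(ii)$.
Hence $c$ is an injective linear form on the space of solutions, which we know to
be non-zero. This space has therefore dimension one, and the solution with
$c=n!^{2r+3}$ satisfies $S=I$.

\subsection{Convergence at $z=1$}

For real $z\ge1$ and $1\le j\le r+1$ we have
$$
z-w_{j-1}u_j\ge1-u_0u_j\ge1-u_j,\qquad z-w_j\ge1-u_0v_j\ge1-v_j .
$$
The integrand of \eqref{eq:I} is thus non-negative and at most
$\prod_{j=1}^{r+1}(1-u_0u_j)^{-1}(1-u_0v_j)^{-1}$. The integral of this bound over
the cube is
$$
\int_0^1\Big(\frac{-\log(1-u_0)}{u_0}\Big)^{2r+2}\dd u_0<\infty .
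$$
So $I(1)$ converges, and $I(z)\to I(1)$ as $z\to1^+$ by dominated convergence.
Theorem~\ref{theo} is proved.

\section{A remark on the statement of the problem}\label{sec:index}

The arXiv version of \cite{FR} defines $U_j$ and $V_j$ with $\alpha_{r-\rho}$ and
$\beta_{r-\rho}$. However, its proof uses \eqref{eq:U} and \eqref{eq:V}: the index
$\rho-j$ is the one needed to pass from Lemma~9 to Lemma~10 there.

The correction is necessary. For $(r,n)=(1,2)$, solving the linear system
\eqref{eq:S}--\eqref{eq:V} gives, up to a common factor,
$$
A_0=630z^2+4080z+1415,\qquad A_1=192z^2+1248z+436 .
$$
The two versions of $U_0$ then differ by
$$
(A_0-A_1)(\alpha_1-\alpha_0)=\frac{4249}8(1-z)^2+\gdo\big((1-z)^3\big),
$$
so they cannot both vanish to order $3$. Since $S$ determines the polynomials by
Lemma~\ref{lem:indep}$(ii)$, the integral \eqref{eq:I} does not solve the problem
written with $r-\rho$.

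\end{document}
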